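\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[An elementary proof of the functional model]
{An elementary proof of the functional model for pure $\Gamma$-contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pure $\Gamma$-contraction is a commuting pair $(S,P)$ of Hilbert
space operators that has the closed symmetrized bidisc $\Gamma$ as a
spectral set and satisfies $P^{*n}\to 0$ strongly. Bhattacharyya and
Pal realized every such pair on the Sz.-Nagy--Foias model space of
$P$, in terms of the fundamental operator of $(S^*,P^*)$. We give a
short proof of their theorem directly from the definition. The
fundamental operator comes from polarization, the model space from a
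$2\times2$ unitary matrix, and both model operators from one
telescoping series. No dilation theorem, factorization theorem or
kernel identity is used. The complete unitary invariant follows.
\end{abstract}

\maketitle

\section{INTRODUCTION AND PRELIMINARIES}

The closed symmetrized bidisc is the set
$$\Gamma=\{(z_1+z_2,z_1z_2):\ |z_1|\le1,\ |z_2|\le1\}.$$
Agler and Young began the study of operator pairs having $\Gamma$ as
a spectral set in \cite{AY1}, and developed their dilation theory in
\cite{AY2}. Because $\Gamma$ is polynomially convex, the definition
can be given with polynomials alone.

\begin{defn}
A commuting pair $(S,P)$ of bounded operators on a complex Hilbert
space $\mathcal H$ is a \emph{$\Gamma$-contraction} if
\begin{equation}\label{vn}
\|q(S,P)\|\le\sup_\Gamma|q|\qquad\text{for every polynomial }q.
\end{equation}
It is \emph{pure} if, in addition, $P^{*n}\to0$ strongly.
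\end{defn}

The coordinate functions give $\|S\|\le2$ and $\|P\|\le1$. Since
$\Gamma$ is invariant under complex conjugation, $(S^*,P^*)$ is a
$\Gamma$-contraction whenever $(S,P)$ is.

For a contraction $P$, put $D_P=(I-P^*P)^{1/2}$ and
$\mathcal D_P=\overline{\operatorname{Ran}}\,D_P$. From
$PD_P^2=D_{P^*}^2P$ and polynomial approximation of the square root
we get
\begin{equation}\label{defect}
PD_P=D_{P^*}P,\qquad P^*D_{P^*}=D_PP^*.
\end{equation}
In particular $P\mathcal D_P\subseteq\mathcal D_{P^*}$ and
$P^*\mathcal D_{P^*}\subseteq\mathcal D_P$. The characteristic
function of $P$ (see \cite{NF}) is the
$\mathcal B(\mathcal D_P,\mathcal D_{P^*})$-valued function
\begin{equation}\label{char}
\Theta_P(z)=\big[-P+zD_{P^*}(I-zP^*)^{-1}D_P\big]\big|_{\mathcal D_P}
\end{equation}
on the open unit disc $\mathbb D$. We regard
$H^2(\mathcal E)=H^2(\mathbb D)\otimes\mathcal E$ as the space of
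power series with square summable coefficients in $\mathcal E$, and
$\mathcal E$ as its subspace of constants.

Bhattacharyya and Pal \cite[Theorem 3.1]{BP} proved that a pure
$\Gamma$-contraction is unitarily equivalent to the compression of
$(I\otimes F_*^*+M_z\otimes F_*,\,M_z\otimes I)$ to the orthogonal
complement of $\Theta_PH^2(\mathcal D_P)$. Here
$F_*\in\mathcal B(\mathcal D_{P^*})$, the \emph{fundamental operator}
of $(S^*,P^*)$, is the unique solution of
\begin{equation}\label{fund}
S^*-SP^*=D_{P^*}F_*D_{P^*}.
\end{equation}
Their proof has three parts. The existence of $F_*$ is quoted from
Bhattacharyya, Pal and Shyam Roy \cite{BPR}, where it is deduced from
an inequality of Agler and Young by means of the operator
Fej\'er--Riesz theorem. The model space is identified by a computation
with Szeg\H{o} kernels, based on a quoted formula for
$I-\Theta_P(w)\Theta_P(z)^*$. Finally, intertwining relations are
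verified for $P$ and for $S$. Pal \cite{Pal} follows the same scheme
on the symmetrized polydisc. Sarkar \cite{Sa} gave a different proof,
valid for all completely non-unitary $P$, which starts from the
Agler--Young dilation theorem and the Sz.-Nagy--Foias model theorem.
Ball and Sau \cite{BS} build related models for the tetrablock on
Douglas's form of the minimal isometric dilation.

The proof below uses none of these results. It needs only square roots
of positive operators and the Riesz representation of bounded
sesquilinear forms. The simplification occurs at three places.
\begin{enumerate}
\item The Agler--Young inequality bounds a quadratic form, so
polarization produces the fundamental operator. The Fej\'er--Riesz
theorem is not needed.
\item The model space is read off from the one-line identity
\eqref{julia}, which also shows that multiplication by $\Theta_P$ is
an isometry. No property of $\Theta_P$ is assumed.
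\item The telescoping series
$X=\sum_n P^n(X-PXP^*)P^{*n}$, taken at $X=I$, $P$ and $S$, gives the
isometric embedding and the two model operators. It replaces the
intertwining calculations.
\end{enumerate}

The individual tools are classical, and what is offered here is the
shorter route through them. The rational function in Section 2 and the
inequality drawn from it are due to Agler and Young \cite{AY1}. The
convexity argument that bounds this function is the quadratic case of
Laguerre's argument for polar derivatives. The embedding $W$ is the
standard one, used also in \cite{BP}. Lemma \ref{space} is a result of
Sz.-Nagy and Foias. We prove it by combining the Julia--Halmos unitary
\cite{H1} with the wandering subspace argument of \cite{H2}, and
\eqref{two} is the Hardy space form of a decomposition in
\cite[Chapter II]{NF}; see \cite{ET} for wandering subspaces of this
kind in greater generality. The telescoping series is the usual
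solution of the Stein equation. Closest to our use of it are Sarkar's
representation $S=X+PX^*$ in \cite{Sa}, and the calculation in
\cite{BLS} that goes in the opposite direction, from a compression to
the equation \eqref{fund}.

Section 2 constructs the fundamental operator, Section 3 proves the
model theorem, and Section 4 deduces the complete unitary invariant
of \cite{BP}.

\section{THE FUNDAMENTAL OPERATOR}

The following existence theorem is from \cite{BPR}. Applied to
$(S^*,P^*)$, it supplies the operator $F_*$ in \eqref{fund}.

\begin{thm}\label{exist}
If $(S,P)$ is a $\Gamma$-contraction, then there is exactly one
$F\in\mathcal B(\mathcal D_P)$ with $S-S^*P=D_PFD_P$.
\end{thm}

\begin{proof}
The map $z\mapsto1/(1-z)$ sends $\mathbb D$ onto a half-plane, which
is convex. So for $a,b\in\mathbb D$ there is $c\in\mathbb D$ with
$$\frac2{1-c}=\frac1{1-a}+\frac1{1-b},\qquad\text{that is,}\qquad
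c=\frac{a+b-2ab}{2-a-b}.$$
Fix $\alpha\in\mathbb D$. Taking $a=\alpha z_1$ and $b=\alpha z_2$
shows that $(\alpha s-2\alpha^2p)/(2-\alpha s)$ has modulus less than
$1$ for $(s,p)\in\Gamma$. The geometric series for
$(2-\alpha s)^{-1}$ converges uniformly on $\Gamma$ and in norm at
$S$, so \eqref{vn} extends to this function. Hence
$$\|(\alpha S-2\alpha^2P)h\|\le\|(2I-\alpha S)h\|,
\qquad h\in\mathcal H.$$
By continuity this holds also for $|\alpha|=1$. For such $\alpha$,
square both sides and cancel $\|Sh\|^2$. With $\Sigma=S-S^*P$, what
remains is
$\operatorname{Re}\,\alpha\langle\Sigma h,h\rangle\le\|h\|^2-\|Ph\|^2$.
Thus
$$|\langle\Sigma h,h\rangle|\le\|D_Ph\|^2 .$$
By polarization,
$$|\langle\Sigma h,k\rangle|\le\frac14\sum_{j=0}^3\|D_P(h+i^jk)\|^2
=\|D_Ph\|^2+\|D_Pk\|^2 .$$
Replacing $(h,k)$ by $(th,k/t)$ and taking the infimum over $t>0$
gives $|\langle\Sigma h,k\rangle|\le2\|D_Ph\|\,\|D_Pk\|$. Therefore
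$(D_Ph,D_Pk)\mapsto\langle\Sigma h,k\rangle$ is a well defined bounded
sesquilinear form on the dense subspace $\operatorname{Ran}D_P$ of
$\mathcal D_P$. So there is exactly one
$F\in\mathcal B(\mathcal D_P)$ with
$\langle FD_Ph,D_Pk\rangle=\langle\Sigma h,k\rangle$ for all
$h,k\in\mathcal H$, which is the assertion.
\end{proof}

\section{FUNCTIONAL MODEL}

We can now prove the main theorem of \cite{BP}.

\begin{thm}\label{model}
Let $(S,P)$ be a pure $\Gamma$-contraction on $\mathcal H$, and let
$F_*$ be the fundamental operator of $(S^*,P^*)$. Put
$$T=I\otimes F_*^*+M_z\otimes F_*,\qquad V=M_z\otimes I$$
on $H^2(\mathcal D_{P^*})$, and let
$\mathbb H_P=H^2(\mathcal D_{P^*})\ominus M_{\Theta_P}H^2(\mathcal D_P)$.
Then $(S,P)$ is unitarily equivalent to
$(P_{\mathbb H_P}T|_{\mathbb H_P},\,P_{\mathbb H_P}V|_{\mathbb H_P})$,
where $P_{\mathbb H_P}$ is the orthogonal projection onto
$\mathbb H_P$.
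\end{thm}

In this section we write $D$ for $D_{P^*}$. For every
$X\in\mathcal B(\mathcal H)$,
\begin{equation}\label{tele}
\sum_{n=0}^\infty P^n(X-PXP^*)P^{*n}=X
\end{equation}
strongly, because the partial sums are $X-P^NXP^{*N}$ and $P$ is pure.
The case $X=I$ says that
$$W:\mathcal H\to H^2(\mathcal D_{P^*}),\qquad
Wh=\sum_{n=0}^\infty z^nDP^{*n}h=D(I-zP^*)^{-1}h,$$
is an isometry. We first find its range.

\begin{lem}\label{space}
Multiplication by $\Theta_P$ is an isometry of $H^2(\mathcal D_P)$
onto $\mathcal N=(W\mathcal H)^\perp$. Consequently
$W\mathcal H=\mathbb H_P$.
\end{lem}

\begin{proof}
For $h\in\mathcal H$ and $\xi\in\mathcal D_P$, the definitions give
$Wh=Dh+zWP^*h$ and $\Theta_P\xi=-P\xi+zWD_P\xi$. Adding,
\begin{equation}\label{julia}
Wh+\Theta_P\xi=(Dh-P\xi)+zW(P^*h+D_P\xi).
\end{equation}
By \eqref{defect}, the matrix
$$J=\begin{pmatrix}D&-P\\ P^*&D_P\end{pmatrix}:
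\mathcal H\oplus\mathcal D_P\to\mathcal D_{P^*}\oplus\mathcal H$$
satisfies $J^*J=I$ and $JJ^*=I$. Equation \eqref{julia} says that the
map $(h,\xi)\mapsto Wh+\Theta_P\xi$ is the unitary $J$ followed by the
isometry $(\eta,k)\mapsto\eta+zWk$. It is therefore an isometry with
the same range as the latter. Thus $\xi\mapsto\Theta_P\xi$ maps
$\mathcal D_P$ isometrically onto a subspace $\mathcal L$ of
$\mathcal N$, and
\begin{equation}\label{two}
W\mathcal H\oplus\mathcal L=\mathcal D_{P^*}\oplus zW\mathcal H .
\end{equation}
Taking orthogonal complements gives
$\mathcal N\ominus\mathcal L=z\mathcal N$. Iterating
$\mathcal N=\mathcal L\oplus z\mathcal N$ and using
$\bigcap_nz^n\mathcal N=\{0\}$, we get
$\mathcal N=\bigoplus_{n\ge0}z^n\mathcal L$. So
$\sum z^n\xi_n\mapsto\sum z^n\Theta_P\xi_n$ is an isometry of
$H^2(\mathcal D_P)$ onto $\mathcal N$. Evaluation at points of
$\mathbb D$ shows that it is multiplication by $\Theta_P$.
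\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Let $A,B\in\mathcal B(\mathcal D_{P^*})$. Pairing the Taylor
coefficients of $(A+zB)Wh$ with those of $Wk$ gives
$$W^*(I\otimes A+M_z\otimes B)W
=\sum_{n=0}^\infty P^n\,(DAD+PDBD)\,P^{*n}$$
in the weak operator topology. For $(A,B)=(0,I)$, the bracket on the
right is $P-PPP^*$. For $(A,B)=(F_*^*,F_*)$, by \eqref{fund} and its
adjoint, it is
$$(S-PS^*)+P(S^*-SP^*)=S-PSP^*.$$
So \eqref{tele} gives $W^*VW=P$ and $W^*TW=S$. By Lemma \ref{space},
$W$ is a unitary from $\mathcal H$ onto $\mathbb H_P$, and the theorem
follows.
\end{proof}

\begin{rem}
The proof in \cite{BP} also shows that $\mathbb H_P$ is invariant
under $V^*$ and $T^*$. This can be recovered at once. The definition
of $W$ gives $V^*W=WP^*$, which settles the case of $V^*$. Next,
\eqref{julia} applied to the pair $(Ph,D_Ph)$ reads
$\Theta_PD_Ph=(VW-WP)h$. So the vectors $V^n(VW-WP)h$ span a dense
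subspace of $\mathcal N=\ker W^*$. Since $TV=VT$ and $W^*V=PW^*$,
$$W^*TV^n(VW-WP)=P^n(PS-SP)=0 .$$
Hence $T\mathcal N\subseteq\mathcal N$, that is,
$T^*\mathbb H_P\subseteq\mathbb H_P$.
\end{rem}

\section{UNITARY INVARIANTS FOR PURE $\Gamma$-CONTRACTIONS}

The classification in \cite[Theorem 4.4]{BP} follows from the model in
the same way as in that paper. We include the argument for
completeness.

\begin{thm}
Let $(S,P)$ and $(S_1,P_1)$ be pure $\Gamma$-contractions, and let
$F_*$ and $F_{1*}$ be the fundamental operators of their adjoint
pairs. The two $\Gamma$-contractions are unitarily equivalent if and
only if there are unitaries $\sigma:\mathcal D_P\to\mathcal D_{P_1}$
and $\sigma_*:\mathcal D_{P^*}\to\mathcal D_{P_1^*}$ such that
$$\sigma_*\Theta_P(z)=\Theta_{P_1}(z)\sigma\quad(z\in\mathbb D)
\qquad\text{and}\qquad\sigma_*F_*=F_{1*}\sigma_* .$$
\end{thm}

\begin{proof}
A unitary that intertwines the two pairs also intertwines their
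adjoints, and hence their defect operators. It therefore restricts to
unitaries $\sigma$ and $\sigma_*$ between the defect spaces, and the
first relation follows from \eqref{char}. The operator
$\sigma_*F_*\sigma_*^*$ solves \eqref{fund} for $(S_1,P_1)$, so it
equals $F_{1*}$ by the uniqueness in Theorem \ref{exist}.

Conversely, suppose that $\sigma$ and $\sigma_*$ are given. By the
first relation, the unitary $I\otimes\sigma_*$ maps the range of
$M_{\Theta_P}$ onto that of $M_{\Theta_{P_1}}$, and hence maps
$\mathbb H_P$ onto $\mathbb H_{P_1}$. By the second relation and its
adjoint, it intertwines $(T,V)$ with the corresponding pair for
$(S_1,P_1)$. So it intertwines their compressions, and Theorem
\ref{model} completes the proof.
\end{proof}

\end{document}
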